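\documentclass[envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\net}{\mathcal{N}}
\newcommand{\vnet}{\widehat{\mathcal{N}}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\issue}{\mathit{issue}}
\newcommand{\cash}{\mathit{cash}}
\newcommand{\EF}{\mathbf{EF}}
\newcommand{\parapsp}{\textsc{ParaPspace}}
\newcommand{\expsp}{\textsc{Expspace}}

\title{Late Delivery of Tokens Simplifies the Analysis of Petri Nets
with Small Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
  Praveen proved that Petri net coverability and boundedness, and model
  checking for a logic that extends both, are in \parapsp{} when
  parameterized by the vertex cover number $k$ and the maximum arc
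  weight $W$. We give a short, self-contained proof. Tokens meant for a
  place outside the cover are held back until they are needed. Those
  places then behave like a finite control, and Rackoff's classical
  argument applies. The proof also lowers the dependence on $k$ from
  triply to doubly exponential, and allows the nesting depth of the
  formula to be a parameter.
\end{abstract}

\section{Introduction}
Petri nets are a standard model of concurrent systems with infinitely
many states. Two basic questions about a net are whether it can cover a
given marking and whether it is bounded. Both are \expsp-complete
\cite{Lipton,Rackoff}, so it is natural to ask which structural
restrictions make them cheaper.

Praveen \cite{Praveen} found one such restriction. If the graph
underlying the net has vertex cover number $k$ and arc weights are at
most $W$, both problems can be solved in space $f(k,W)\,n^{\Oh(1)}$ on
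inputs of length $n$, that is, in \parapsp{} \cite{FlumGrohe}. He
extended this to a logic built from the two problems, for formulas of
constant nesting depth. His proof sorts the places outside the cover
into \emph{varieties}, and uses a truncation lemma from the theory of
one-counter automata to move parts of a firing sequence between places
of the same variety. This surgery is carried out separately for
covering, self-covering and pumping sequences, and is interleaved with
Rackoff's induction.

In this paper, we replace varieties, truncation and transfers by one
construction. A transition that would put tokens into a place outside
the cover issues a \emph{voucher} instead. The voucher records only
what the transition did to the cover, so there are few kinds of
vouchers. It can be cashed later for the output of \emph{any}
transition that treats the cover in the same way. Reachability is
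unaffected, and there is no need to cash a voucher until its
destination is nearly empty. Only the cover and the vouchers can then
grow, which leaves at most
\[
  d=k+(W+1)^{2k}
\]
counters. This is Lemma~\ref{lem:voucher}. The rest is Rackoff's
argument for $d$ counters, which we give in full.

We obtain space $d^{\Oh(d)}n^{\Oh(1)}$ for coverability and
boundedness. The bounds in \cite{Praveen} have the same form with
$k+2^{2W(W+1)^{2k}}$ in place of $d$. For the logic, the nesting depth
no longer appears in the exponent of $n$.

\emph{Related work.} The closest work is \cite{Praveen}, which contains
the only earlier proof we know. From it we take the notion of the type
of a transition and the idea of capping markings in
Section~\ref{sec:kappa}. Our Lemmas~\ref{lem:cover}, \ref{lem:walk} and
\ref{lem:lasso} follow Rackoff \cite{Rackoff}. Rosier and Yen
\cite{RosierYen} showed that the space needed by his method is only
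logarithmic in the number of control states, which is why our
construction pays off. Splitting a transition around a buffer place
reverses Berthelot's post-agglomeration \cite{Berthelot}, and the first
half of Lemma~\ref{lem:voucher} is the usual argument for that rule.
The witnesses in Section~\ref{sec:beta} are a variant of those of Demri
\cite{Demri}, which go back to Karp and Miller \cite{KarpMiller}.

More recent analyses of coverability and boundedness use the dimension
\cite{Kunnemann,Pilipczuk} or the geometric dimension \cite{Czerwinski}
as the parameter. Neither is bounded in terms of $k$ and $W$.

\section{Preliminaries}
A Petri net $\net=(P,T,\Pre,\Post)$ has a set $P$ of $m$ places, a
finite set $T$ of transitions, and arc weights
$\Pre,\Post:P\times T\to\{0,\dots,W\}$, where $W\ge1$ and weight $0$
means that there is no arc. A \emph{marking} is a vector $M\in\nat^P$,
and $\|M\|$ is its largest entry. Vectors are compared componentwise. A
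transition $t$ is \emph{enabled} at $M$ if $M\ge\Pre(\cdot,t)$, and
firing it adds $\Post(\cdot,t)-\Pre(\cdot,t)$ to $M$. A \emph{run} is a
succession of firings. We write $M\xrightarrow{\sigma}M'$ for a run
along the sequence $\sigma$, and $\Delta\sigma$ for the total effect of
$\sigma$. We often use \emph{monotonicity}: a sequence enabled at $M$ is
enabled at every larger marking.

\begin{definition}
  A sequence $\sigma$ \emph{covers} $F$ from $M$ if
  $M\xrightarrow{\sigma}M'\ge F$. Given $\net$ and an initial marking
  $M_0$, \emph{coverability} asks whether a given marking $M_{cov}$ can
  be covered from $M_0$. \emph{Boundedness} asks whether only finitely
  many markings are reachable from $M_0$.
\end{definition}

The length of the input, with numbers in binary, is denoted by $n$. Our
upper bounds rely only on Cramer's rule and the following textbook
facts.
\begin{itemize}
  \item \emph{Savitch's theorem:} nondeterministic space $s\ge\log n$
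    can be simulated in deterministic space $\Oh(s^2)$.
  \item \emph{K\"onig's lemma:} in a digraph with finite out-degrees, a
    vertex that reaches infinitely many vertices starts an infinite path
    without repeated vertices.
  \item \emph{Dickson's lemma:} every infinite sequence $v_0,v_1,\dots$
    in $\nat^r$ has $v_i\le v_j$ for some $i<j$.
  \item \emph{Carath\'eodory's theorem}
    \cite[Corollary~7.1i]{Schrijver}: a nonnegative linear combination
    of vectors is also a nonnegative combination of a linearly
    independent subset of them.
\end{itemize}

\section{Vertex Covers and Vouchers}
In this section, we build the voucher net and prove the key lemma.

The graph of $\net$, as defined in \cite{Praveen}, has the places as
its vertices. Two distinct places are adjacent if some transition has
arcs with both. A place has a self loop if it is both an input and an
output of some transition. Let $C$ be a smallest vertex cover, which can
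be found by exhaustive search in polynomial space, and let $k\ge1$ bound
its size. We call the places in $O=P\setminus C$ \emph{outer}. Since $C$
meets all edges and self loops,
\begin{center}
  \emph{every transition has at most one arc to or from an outer place.}
\end{center}
A transition is a \emph{producer} if it has an arc into an outer place.
Its \emph{type} is the pair of its $\Pre$ and $\Post$ vectors restricted
to $C$. The set $\Theta$ of types of producers has at most $(W+1)^{2k}$
elements.

\begin{definition}
  The \emph{voucher net} $\vnet$ has places $P\cup\Theta$. Tokens in
  $\Theta$ are called \emph{vouchers}. Transitions that are not
  producers are kept as they are. A producer $t$ of type $\theta$ that
  puts $w$ tokens into $p\in O$ is replaced by two transitions:
  \begin{itemize}
    \item $\issue_\theta$ has the same arcs with $C$ as $t$, and puts
      one token into $\theta$;
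    \item $\cash_t$ takes one token from $\theta$ and puts $w$ tokens
      into $p$.
  \end{itemize}
  The places in $K=C\cup\Theta$ are called \emph{counters}, so
  $|K|\le d$. A run is \emph{lazy} if it adds tokens to an outer place
  only when that place has fewer than $W$ tokens.
\end{definition}

The net $\vnet$ has polynomial size and arc weights at most $W$. We
identify markings of $\net$ with markings of $\vnet$ that have no
vouchers. A \emph{settlement} of a marking $A$ of $\vnet$ is a marking
obtained from $A$ by cashing all its vouchers in some way. Every $A$ has
a finite, nonempty set of settlements.

\begin{lemma}[Voucher lemma]\label{lem:voucher}
  Let $M$ be a marking of $\net$.
  \begin{enumerate}
    \item If $M\xrightarrow{\sigma}A$ in $\vnet$, then every settlement
      of $A$ is reachable from $M$ in $\net$ in at most $|\sigma|$
      steps.
    \item Every marking reachable from $M$ in $\net$ is a settlement of
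      a marking reachable from $M$ by a lazy run of $\vnet$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Extend $\sigma$ by the cashings that lead to the settlement. This
  run starts and ends without vouchers. For each $\theta$, we can
  therefore pair the $j$th cashing of a voucher from $\theta$ with the
  $j$th occurrence of $\issue_\theta$, which precedes it, and no
  occurrence is left over. Move every cashing back to just after its
  partner. Cashings do not touch $C$ and only add tokens to $O$, so the
  result is still a run, with the same final marking. Now replace each
  pair $\issue_\theta\,\cash_t$ by $t$.

  (2) Follow a run of $\net$. When it fires a producer $t$ of type
  $\theta$, fire $\issue_\theta$ and note $\cash_t$ as pending. The
  invariant is that firing all pending cashings would give the current
  marking of $\net$. When $\net$ fires any other transition, fire it
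  too. If that transition needs $w\le W$ tokens from an outer place $p$,
  first fire pending cashings into $p$, one at a time, while $p$ has
  fewer than $w$ tokens. By the invariant there are enough of them, and
  the run obtained is lazy.\qed
\end{proof}

A lazy step that increases an outer place leaves fewer than $2W$ tokens
there. Hence, in a lazy run,
\begin{equation}\label{eq:lazy}
  \text{an outer place with at least $2W$ tokens has not been increased
  since the start.}
\end{equation}
In particular, outer places never exceed $\|M_0\|+2W$ along lazy runs
from $M_0$. Their contents act as a control with $2^{n^{\Oh(1)}}$ states
attached to at most $d$ counters. This is the classical setting of
\cite{Rackoff,RosierYen}.

\section{A \parapsp{} algorithm for Coverability}
In this section, we bound the length of covering sequences. The bound
does not depend on the starting marking, which will be useful in
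Section~\ref{sec:logic}.

For $U\subseteq K$, let $\vnet_U$ be $\vnet$ with the counters outside
$U$ deleted. Markings and runs of $\vnet$ restrict to $\vnet_U$, and
lazy runs remain lazy. We write $A\ge_U B$ if $A\ge B$ on $O\cup U$.
The \emph{$U$-colour} of a marking $A$ consists of the numbers $A(y)$
for $y\in U$ and $\min(A(p),2W)$ for $p\in O$. By \eqref{eq:lazy},
\begin{equation}\label{eq:colour}
  \text{if $A$ precedes $B$ on a lazy run and has the same $U$-colour,
  then $A\ge_U B$.}
\end{equation}
Let $S=(2W+1)^m$. Markings with fewer than $H$ tokens in every counter
of $U$, where $H\ge1$, have at most $SH^d$ different $U$-colours.

\begin{lemma}\label{lem:cut}
  Let $A_0,\dots,A_r$ be the markings of a lazy run. Suppose every
  counter of $U$ has fewer than $H$ tokens in $A_0,\dots,A_{r-1}$. Then
  in $\vnet_U$, some sequence of length at most $SH^d$ covers $A_r$
  from $A_0$.
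\end{lemma}
\begin{proof}
  Suppose we have covered $A_i$, with $i<r$. Let $j<r$ be the last index
  such that $A_j$ has the $U$-colour of $A_i$. By \eqref{eq:colour} we
  have also covered $A_j$, so one more step covers $A_{j+1}$. Starting
  from $i=0$, this process uses each colour at most once.\qed
\end{proof}

One generous bound will serve for the whole paper. Given $R\in\nat$, put
\[
  \ell_0=S+R+W+2d,\qquad \ell_{i+1}=\ell_i^{\,5(d+1)^2},\qquad
  L(R)=\ell_{d+1}.
\]
Then
\begin{equation}\label{eq:size}
  \log L(R)\le d^{\Oh(d)}\bigl(n^{\Oh(1)}+\log(R+1)\bigr).
\end{equation}

\begin{lemma}\label{lem:cover}
  Let $F$ be a marking of $\vnet$ with at most $R$ tokens in every
  counter. If a lazy run covers $F$ from $M$, then some sequence of
  length at most $L(R)$ covers $F$ from $M$.
\end{lemma}
\begin{proof}
  We show by induction on $i=|U|$ that from every marking $A$ of the
  run, $F$ can be covered in $\vnet_U$ within $\ell_{i+1}$ steps. The
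  lemma is the case $U=K$, $A=M$. Let $H=\ell_i^2$. Note that
  $H\ge R+W\ell_i$ and $SH^d\le\ell_i^{2d+1}$.

  \emph{Case 1:} From $A$ onwards, all counters of $U$ stay below $H$.
  This includes the base case $U=\emptyset$. Apply Lemma~\ref{lem:cut}
  to the rest of the run.

  \emph{Case 2:} Otherwise, let $B$ be the first marking from $A$
  onwards with $B(y)\ge H$ for some $y\in U$. By Lemma~\ref{lem:cut},
  a sequence $\sigma$ of length at most $\ell_i^{2d+1}$ covers $B$ from
  $A$ in $\vnet_U$. By induction, a sequence $\pi$ of length at most
  $\ell_i$ covers $F$ from $B$ in $\vnet_{U\setminus\{y\}}$. Since $\pi$
  consumes at most $W\ell_i$ tokens from $y$, it also covers $F$ from
  $B$ in $\vnet_U$. Take $\sigma\pi$.\qed
\end{proof}

\begin{lemma}\label{lem:short}
  Let $\|M_{cov}\|\le R$. If $M_{cov}$ can be covered from $M$ in
  $\net$, then it can be covered within $L(mR)$ steps.
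\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:voucher}(2), a lazy run leads from $M$ to a marking
  $A$ from which some cashings cover $M_{cov}$. For each outer place,
  keep $R$ of the cashings into it, or all of them if there are fewer.
  The kept cashings still cover $M_{cov}$ from $A$. Let $F$ agree with
  $A$ on $O$ and with $M_{cov}$ on $C$, and let it hold just the
  vouchers used by the kept cashings. Then $F\le A$, and $F$ has at most
  $mR$ tokens in every counter. By Lemma~\ref{lem:cover}, some marking
  $A'\ge F$ is reachable within $L(mR)$ steps. Firing the kept cashings
  at $A'$ and cashing the other vouchers arbitrarily gives a settlement
  that is at least $M_{cov}$. Apply Lemma~\ref{lem:voucher}(1).\qed
\end{proof}

\begin{theorem}\label{thm:cover}
  Coverability can be decided in space $d^{\Oh(d)}n^{\Oh(1)}$. In
  particular, it is in \parapsp{} for the parameters $k$ and $W$.
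\end{theorem}
\begin{proof}
  Let $L=L(m\|M_{cov}\|)$. Guess a covering sequence of length at most
  $L$ step by step, storing only the number of steps and the current
  marking. All stored numbers are at most $\|M_0\|+WL$. The bound
  follows from \eqref{eq:size} and Savitch's theorem.\qed
\end{proof}

\section{A \parapsp{} algorithm for Boundedness}
In this section, we apply the same induction to witnesses of
unboundedness.

\begin{definition}
  A sequence $\gamma$ \emph{pumps} the counter $x$ if $\Delta\gamma$ is
  zero on $O$, nonnegative on all counters and positive on $x$. A
  \emph{lasso for $x$ from $M$} is a run
  $M\xrightarrow{\pi}M'\xrightarrow{\gamma}M''$ in which $\gamma$ pumps
  $x$. We call $M'$ its \emph{knot}.
\end{definition}

\begin{lemma}\label{lem:exists}
  Let $\mathcal{G}$ be an infinite set of markings of $\vnet$, each
  reachable from $M$ by a lazy run that stays in $\mathcal{G}$. Then
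  there is a lazy lasso from $M$ whose knot is in $\mathcal{G}$.
\end{lemma}
\begin{proof}
  K\"onig's lemma gives an infinite lazy run from $M$ through distinct
  markings of $\mathcal{G}$. By \eqref{eq:lazy}, infinitely many of
  these agree on $O$. Among those, Dickson's lemma gives one that is
  below a later one.\qed
\end{proof}

The next lemma will shorten the pumping part of a lasso.

\begin{lemma}\label{lem:walk}
  Consider a directed multigraph with at most $g$ vertices, whose edges
  have weights in $\{-W,\dots,W\}^K$. Let $e$ be a standard unit vector.
  If some closed walk at a vertex $v$ has total weight at least $e$,
  then so does a closed walk at $v$ of length at most $(2dg^2W)^{d+1}$.
\end{lemma}
\begin{proof}
  Cut the walk at the first visit to each vertex. From each of the at
  most $g$ pieces, remove simple cycles until the piece repeats no
  vertex. What remains is a closed walk $\gamma_0$ at $v$, of length
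  less than $g^2$, that visits every vertex of the original walk.

  Let $u$ be $e$ minus the weight of $\gamma_0$. The removed cycles have
  total weight at least $u$. So $u$ is a nonnegative combination of
  their weights and of negated unit vectors. By Carath\'eodory's
  theorem, at most $d$ linearly independent ones among these vectors
  suffice. Their entries, and those of $u$, are integers of absolute
  value at most $g^2W$. By Cramer's rule, the coefficients have the form
  $a_j/a$ with integers $a\ge1$ and $a_j\ge0$, all at most
  $b=(dg^2W)^d$.

  Traverse $\gamma_0$ exactly $a$ times, and insert $a_j$ copies of the
  $j$th chosen cycle at one of its vertices. The weight of this walk is
  at least $a(e-u)+au\ge e$. Its length is at most
  $bg^2+dbg\le(2dg^2W)^{d+1}$.\qed
\end{proof}

\begin{lemma}\label{lem:lasso}
  Let $F$ be a marking of $\vnet$ with at most $R$ tokens in every
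  counter. Suppose there is a lazy lasso for $x$ from $M$ with knot at
  least $F$. Then there is a lasso for $x$ from $M$, not necessarily
  lazy, with knot at least $F$ and length at most $L(R)$.
\end{lemma}
\begin{proof}
  Let $\pi\gamma$ be the given lasso. Since $\Delta\gamma$ is
  nonnegative and vanishes on $O$, the sequence $\pi\gamma\gamma\cdots$
  gives an infinite lazy run. We show the following by induction on
  $i=|U|$. For every marking $A$ of this run, there is a sequence
  $\pi'\gamma'$ of length at most $\ell_{i+1}$, enabled at $A$ in
  $\vnet_U$, such that $A+\Delta\pi'\ge_U F$ and $\gamma'$ pumps $x$ in
  the whole net $\vnet$. Let $H=\ell_i^2$ and $g=\ell_i^{2d+1}\ge SH^d$.

  \emph{Case 1:} From $A$ onwards, all counters of $U$ stay below $H$.
  Then $\Delta\gamma$ vanishes on $U$. Let $B$ be a marking after $A$ at
  which a copy of $\gamma$ begins, so $B\ge F$. By Lemma~\ref{lem:cut},
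  a sequence $\pi'$ of length at most $g$ covers $B$ from $A$ in
  $\vnet_U$.

  From $B$ onwards, the run is periodic in $\vnet_U$, so any two of its
  markings precede each other. By \eqref{eq:colour}, those with the same
  $U$-colour are equal. Thus $\gamma$ traces a closed walk at $B$
  through at most $g$ markings of $\vnet_U$. Weight each step by its
  effect on all of $K$. Lemma~\ref{lem:walk} gives a closed walk
  $\gamma'$ at $B$ that pumps $x$. By monotonicity it is enabled after
  $\pi'$ in $\vnet_U$, and
  \[
    |\pi'\gamma'|\le g+(2dg^2W)^{d+1}
    \le\ell_i^{2d+1}+\ell_i^{4(d+1)^2}\le\ell_{i+1}.
  \]

  \emph{Case 2:} Otherwise, choose $B$, $y$ and $\sigma$ as in Case~2
  of Lemma~\ref{lem:cover}. Induction gives a sequence $\pi'\gamma'$ of
  length at most $\ell_i$ for $B$ and $U\setminus\{y\}$. Since
  $B(y)\ge R+W\ell_i$, it also works for $B$ and $U$. Take
  $(\sigma\pi')\gamma'$.\qed
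\end{proof}

\begin{theorem}\label{thm:bound}
  Boundedness can be decided in space $d^{\Oh(d)}n^{\Oh(1)}$. In
  particular, it is in \parapsp{} for the parameters $k$ and $W$.
\end{theorem}
\begin{proof}
  If $\net$ is unbounded, then by Lemma~\ref{lem:voucher}(2) infinitely
  many markings are lazily reachable from $M_0$.
  Lemmas~\ref{lem:exists} and \ref{lem:lasso}, with $F=0$, give a lasso
  from $M_0$ of length at most $L(0)$. Conversely, repeating the pumping
  part of any lasso from $M_0$ gives markings with arbitrarily many
  tokens. Their settlements have at least as many tokens, and are
  reachable in $\net$ by Lemma~\ref{lem:voucher}(1).

  So it is enough to guess a lasso of length at most $L(0)$ in $\vnet$,
  storing the number of steps, the knot and the current marking. The
  bound follows from \eqref{eq:size} and Savitch's theorem.\qed
\end{proof}

\section{A logic extending Coverability and Boundedness}
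\label{sec:logic}
The logic treated in \cite{Praveen} comes from \cite{PraveenLodaya}.
With $p\in P$ and $c\in\nat$, its syntax is
\begin{align*}
  \tau&::=p\mid\tau+\tau\mid c\tau, &
  \kappa&::=\tau\ge c\mid\kappa\land\kappa\mid\kappa\lor\kappa\mid
    \EF\kappa,\\
  \beta&::=\{\tau_1,\dots,\tau_r\}<\omega\mid\lnot\beta\mid
    \beta\lor\beta, &
  \phi&::=\beta\mid\kappa\mid\phi\land\phi\mid\phi\lor\phi.
\end{align*}
A term $\tau$ is a linear function of the marking, with coefficients in
$\nat$. A marking $M$ satisfies $\tau\ge c$ if $\tau(M)\ge c$. It
satisfies $\EF\kappa$ if some marking reachable from it satisfies
$\kappa$. It satisfies $\{\tau_1,\dots,\tau_r\}<\omega$ if
$\min_j\tau_j$ is bounded on the markings reachable from it.

\begin{theorem}\label{thm:logic}
  Let $D$ be the nesting depth of $\EF$ in $\phi$. Whether $M_0$
  satisfies $\phi$ can be decided in space $d^{\Oh(d(d+D))}n^{\Oh(1)}$.
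  In particular, model checking is in \parapsp{} for the parameters
  $k$, $W$ and $D$.
\end{theorem}

Boolean combinations cost nothing in deterministic space. So it is
enough to treat $\kappa$ formulas and atomic $\beta$ formulas, which we
do in turn.

\subsection{Checking $\kappa$ formulas}\label{sec:kappa}
By monotonicity, the markings satisfying a $\kappa$ formula form an
upward closed set. Let $R_0$ be the largest $c$ in a subformula
$\tau\ge c$ of $\phi$, and let $R_{j+1}=R_j+W\,L(mR_j)$. We write
$\min(M,R)$ for $M$ with every entry capped at $R$.

\begin{lemma}\label{lem:cap}
  If $M$ satisfies a subformula $\kappa$ of nesting depth at most $j$,
  then so does $\min(M,R_j)$.
\end{lemma}
\begin{proof}
  We use induction on $\kappa$. For $\tau\ge c$, either capping changes
  no place with a positive coefficient, or one such place keeps
  $R_j\ge c$ tokens. Conjunctions and disjunctions are immediate. If $M$
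  satisfies $\EF\kappa'$, then by induction some $F$ with
  $\|F\|\le R_{j-1}$ satisfies $\kappa'$ and can be covered from $M$. By
  Lemma~\ref{lem:short}, this takes at most $L(mR_{j-1})$ steps. The
  same sequence covers $F$ from $\min(M,R_j)$.\qed
\end{proof}

To decide whether $M$ satisfies $\EF\kappa$, run through all $F$ with
$\|F\|\le R_D$. Test recursively whether $F$ satisfies $\kappa$, and use
Theorem~\ref{thm:cover} to test whether $F$ can be covered from $M$.
Applying \eqref{eq:size} $D$ times shows that $R_D$ has
$d^{\Oh(dD)}n^{\Oh(1)}$ bits. The recursion has depth at most $n$, so
the space used is within the bound of Theorem~\ref{thm:logic}.

\subsection{Checking $\beta$ formulas}\label{sec:beta}
Here several counters must become large together. We pump one counter,
delete it, and continue. Lemmas~\ref{lem:exists} and \ref{lem:lasso}
use nothing about $\vnet$ beyond the bounds $m$, $d$ and $W$, so they
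also hold with any $\vnet_V$ in place of $\vnet$.

\begin{definition}
  Let $Y,V\subseteq K$ and let $M$ be a marking of $\vnet_V$. If
  $Y\cap V=\emptyset$, a \emph{$Y$-chain from $M$ in $\vnet_V$} is
  empty. Otherwise it consists of a lasso from $M$ in $\vnet_V$ for some
  $x\in V$, followed by a $Y$-chain in $\vnet_{V\setminus\{x\}}$ from
  the knot of that lasso. Its length is the total length of its lassos.
\end{definition}

Fix $Y$. The \emph{height} of a marking of $\vnet_V$ is its least entry
on $Y\cap V$, or $\infty$ if that set is empty. A marking is \emph{good}
if lazy runs of $\vnet_V$ from it reach arbitrarily large heights. Let
$\lambda_0=0$ and $\lambda_{i+1}=\lambda_i+L(W\lambda_i)$.

\begin{lemma}\label{lem:chain}
  Let $M$ be a marking of $\vnet_V$.
  \begin{enumerate}
    \item If there is a $Y$-chain from $M$, then runs of $\vnet_V$ from
      $M$ reach arbitrarily large heights.
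    \item If $M$ is good, then there is a $Y$-chain from $M$ of length
      at most $\lambda_{|V|}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Both parts are trivial if $Y\cap V=\emptyset$. Otherwise we use
  induction on $|V|=i+1$.

  (1) Let $\pi\gamma$ be the first lasso, pumping $x$, and let
  $h\in\nat$. By induction, some sequence $\sigma$ leads from its knot
  to height at least $h$ in $\vnet_{V\setminus\{x\}}$. Then
  $\pi\gamma^{h+W|\sigma|}\sigma$ leads from $M$ to height at least $h$
  in $\vnet_V$.

  (2) Let $\mathcal{G}$ be the set of good markings lazily reachable
  from $M$. Every marking on a lazy run to a good marking is itself
  good. Suppose $\mathcal{G}$ were finite. Then every lazy run from $M$
  would either end in $\mathcal{G}$, or leave $\mathcal{G}$ through one
  of finitely many markings that are not good. The heights of its
  possible end points would be bounded, although $M$ is good.

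  So $\mathcal{G}$ is infinite, and Lemma~\ref{lem:exists} gives a lazy
  lasso from $M$, for some $x$, with a good knot $M'$. This knot is also
  good in $\vnet_{V\setminus\{x\}}$, where by induction it has a
  $Y$-chain of length at most $\lambda_i$. Let $F$ be $M'$ with every
  counter capped at $W\lambda_i$. A counter with $W\lambda_i$ tokens
  cannot block $\lambda_i$ steps, so the same transitions form a
  $Y$-chain from every marking that is at least $F$. By
  Lemma~\ref{lem:lasso}, there is a lasso for $x$ from $M$ with such a
  knot and length at most $L(W\lambda_i)$. Put it in front of the
  chain.\qed
\end{proof}

A counter $y$ \emph{feeds} a term $\tau$ if either $y\in C$ has a
positive coefficient in $\tau$, or $y$ is the type of a producer whose
outer place has a positive coefficient in $\tau$.

\begin{lemma}\label{lem:beta}
  The formula $\{\tau_1,\dots,\tau_r\}<\omega$ fails at $M_0$ iff there
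  is a set $Y\subseteq K$ such that every $\tau_j$ is fed by a counter
  in $Y$, and $\vnet$ has a $Y$-chain from $M_0$ of length at most
  $\lambda_d$.
\end{lemma}
\begin{proof}
  ($\Rightarrow$) By Lemma~\ref{lem:voucher}(2), for every $h$ some
  lazily reachable marking $A_h$ has a settlement at which all $\tau_j$
  are at least $h$. Pass to a subsequence along which each counter is
  either bounded or tends to infinity, and let $Y$ be the set of
  counters of the second kind. The $A_h$ are bounded on $O$ by
  \eqref{eq:lazy}. So a term fed by no counter in $Y$ would be bounded
  on their settlements, and hence $Y$ feeds every $\tau_j$. Since $M_0$
  is good for $Y$, Lemma~\ref{lem:chain}(2) gives the chain.

  ($\Leftarrow$) Given $h$, use Lemma~\ref{lem:chain}(1) to reach a
  marking with at least $rh$ tokens in every counter of $Y$. For each
  $\tau_j$ that is fed by a type in $Y$, cash $h$ vouchers of that type
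  into a place with a positive coefficient in $\tau_j$. Cash the other
  vouchers arbitrarily. All $\tau_j$ are at least $h$ at this
  settlement, which is reachable in $\net$ by
  Lemma~\ref{lem:voucher}(1).\qed
\end{proof}

By \eqref{eq:size}, the number $\lambda_d$ has
$d^{\Oh(d^2)}n^{\Oh(1)}$ bits. We guess $Y$ and then the chain, step by
step, storing the set $V$, the number of steps, the latest knot and the
current marking. Savitch's theorem makes this procedure deterministic,
which completes the proof of Theorem~\ref{thm:logic}.

\section{Conclusion}
Once tokens are delivered only on demand, a net with vertex cover number
$k$ and arc weights at most $W$ has at most $k+(W+1)^{2k}$ places that
can grow. The \parapsp{} bounds for coverability, boundedness and the
logic all follow from this fact by classical arguments.

Our dependence on $k$ is doubly exponential, and for coverability it
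cannot be made singly exponential. That problem is \expsp-hard already
for $W=1$ \cite{Lipton,Esparza}. Given such a net, add a finite control
that executes each transition one arc at a time, inputs first, and
require the control to be idle in the target. Store the control state in
binary, with two places per bit. This preserves coverability and keeps
$W=1$, and the $\Oh(\log n)$ control places form a vertex cover. An
algorithm using space $2^{k^{\Oh(1)}}n^{\Oh(1)}$ would therefore
contradict the space hierarchy theorem.

Praveen \cite{Praveen} asks whether a small feedback vertex set can
replace the small vertex cover. Our proof does not answer this, since it
needs every transition to touch at most one outer place.

\end{document}
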